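\documentclass[11pt]{scrartcl}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\bd}{\partial}

\title{Testing Expansion without Connectivity via Walks from Adjacent Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Melissaris's theorem on testing whether all components of a bounded-degree graph are expanders. For fixed $0<\beta\le1$, the task is to distinguish graphs in which each component has edge expansion at least $c$ from graphs that are $\eps$-far from the same property with threshold $\kappa\beta c^2/d$, where $\kappa$ is an absolute constant. Melissaris uses $\widetilde O_{d,c,\beta}(n^{1/2+\beta}/\eps+\sqrt n/\eps^4)$ queries. Our proof gives $O_{d,c,\beta}(n^{1/2+\beta}/\eps)$.

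The tester checks a single condition: random walks from the two ends of an edge should have nearly the same distribution. To prove soundness, we remove the edges that violate this condition, trim the graph once, and show that every remaining component expands. Apart from elementary linear algebra and probability, the proof uses only Cheeger's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

Place several expanders of unrelated sizes side by side. The resulting graph is disconnected, yet none of its components has a sparse cut. Dinur and Goldreich~\cite{DG} introduced the problem of recognizing such graphs with a sublinear number of queries.

We work in the bounded-degree model of Goldreich and Ron~\cite{GR02}. The input is a simple undirected graph $G=(V,E)$ on $V=[n]$ with degrees at most $d$. It is stored as a table of $nd$ entries, in which row $v$ lists the neighbors of $v$ and is padded with $\bot$. A query reads one entry. The edge expansion of a component $C$ is the minimum of $|E(S,C\setminus S)|/|S|$ over nonempty $S\subseteq C$ with $|S|\le|C|/2$; for a single vertex it is $+\infty$. We write $\Xi_c(n)$ for the class of inputs all of whose components have edge expansion at least $c$. An input is $\eps$-far from this class if its table differs in at least $\eps nd$ entries from that of every member, however the neighbors are ordered in the two tables.

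Testers for connected expanders compare the endpoint distribution of a random walk with the uniform distribution on $V$~\cite{GR00,CS,KS,NS}. Here the limit is uniform on a component, and neither the component nor its size is known. Dinur and Goldreich test for uniformity on an unspecified set, at a cost of $\poly(1/\eps)n^\alpha$ queries for any fixed $\alpha>2/3$. Melissaris~\cite{Mel} brings the exponent arbitrarily close to $1/2$ by certifying near-uniformity through return probabilities. Both analyses attach an expanding set to each well-behaved starting vertex and then resolve the overlaps among these sets.

We avoid uniformity altogether. The two ends of an edge always lie in the same component, so in a graph from $\Xi_c(n)$ the walks from them converge quickly to the same limit. It turns out that checking this agreement is enough.

\subsection{Our result}

\begin{theorem}\label{thm:main}
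Let $\kappa=1/1000$. Given an integer $d\ge3$ and reals $0<c\le d$ and $0<\beta\le1$, set $c_\beta=\kappa\beta c^2/d$. For all $n\ge1$ and $0<\eps\le1$, some randomized algorithm making
\[
 O_{d,c,\beta}\!\left(\frac{n^{1/2+\beta}}{\eps}\right)
\]
queries accepts each graph in $\Xi_c(n)$ with probability at least $2/3$, and rejects each graph that is $\eps$-far from $\Xi_{c_\beta}(n)$ with probability at least $2/3$.
\end{theorem}

This implies the main theorem of Melissaris~\cite[Theorem~1.1]{Mel}, which gives the same guarantee, for an unspecified absolute $\kappa>0$, with $\widetilde O_{d,c,\beta}(n^{1/2+\beta}/\eps+\sqrt n/\eps^4)$ queries.

The proof in~\cite{Mel} is the only earlier one that we know of. Its tester compares two walk lengths and launches a second round of walks from collision points. Its analysis extracts a nearly uniform level set, bounds the trace of the walk restricted to that set, trims the set to an expander, and packs the resulting expanders greedily. The tester below has one walk length and one statistic. Its analysis needs no level sets, restricted walks, or packing argument; these are replaced by the three short lemmas of Section~\ref{sec:structure}. The term $\sqrt n/\eps^4$ disappears because $\eps$ affects only the number of sampled vertices.

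\subsection{Further related work}

The individual tools have precedents. Czumaj, Peng, and Sohler~\cite{CPS} test clusterability by comparing walks from different starts in $\ell_2$, using the principle that disjoint sets with small boundaries contain starts whose walks differ. Peng and Shen~\cite{PS} also compare pairs of walks, in order to detect a large induced expander. In both papers the two starts are sampled independently, which suits a bounded number of large clusters. Obtaining a constant expansion threshold from polynomially small errors after logarithmically many steps goes back to Kale and Seshadhri~\cite{KS} and Nachmias and Shapira~\cite{NS}. Chiplunkar et al.~\cite{CKKMP} extend this idea to several clusters, and it is also used in~\cite{Mel}. Lemma~\ref{lem:two-sets} is a local version of these arguments.

Lemma~\ref{lem:balls} uses ball growing, as in Awerbuch~\cite{Awe} and Leighton and Rao~\cite{LR}. Lemma~\ref{lem:trim} is a form of the trimming of Saranurak and Wang~\cite{SW}. Melissaris~\cite[Lemma~5.3]{Mel} also trims by choosing an extremal set; we do this once for the whole graph, with no expansion hypothesis. Our statistic is a split-sample variant of the $\ell_2$ closeness statistics of~\cite{BFRSW,CDVV}, of the kind used in~\cite{LCS}. Finally, Kun~\cite{Kun} gives a different random-walk characterization of graph sequences that are close to unions of expanders.

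Our contribution is the test on adjacent starts, together with the proof that a graph can be repaired at a cost proportional to the number of vertices where the tested condition fails (Proposition~\ref{prop:repair}).

\section{Techniques and proof overview}\label{sec:overview}

Let $p_v$ be the endpoint distribution of a lazy walk of length $t=\Theta(\log n)$ from $v$, and let $\|\cdot\|$ be the Euclidean norm. For $\delta=n^{-\beta/4}$, call an edge $\{u,v\}$ \emph{smooth} if
\begin{equation}\label{eq:smooth}
 \|p_u-p_v\|\le\delta\max\{\|p_u\|,\|p_v\|\},
\end{equation}
and \emph{rough} otherwise. The error is relative, so the definition does not involve the size of a component. Slightly more than $\sqrt n$ walks suffice to tell a rough edge from an edge of an expanding component. The tester applies this comparison to the edges at $O(1/\eps)$ random vertices.

For soundness, call a vertex set sparse if few edges leave it relative to its size. The argument has three steps.
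\begin{enumerate}
\item A region connected by smooth paths of length $O(\log n)$ cannot contain two disjoint sparse sets. All walks from the region agree up to relative error $O(\delta\log n)$, whereas two sparse sets would keep some pair of walks at relative distance at least $\sqrt\delta$.
\item If a component does not expand, then some ball of radius $O(\log n)$ contains two disjoint sparse sets. When the component has small diameter, we take the two sides of a sparse cut. Otherwise we grow two disjoint balls until each becomes sparse.
\item We would like to remove the endpoints of the rough edges and combine the first two steps. The removal could create sets that are sparse in the remaining graph but not in $G$, where the walks run. Enlarging the removed set by a constant factor prevents this.
\end{enumerate}
Thus every component that survives the removal is an expander. A graph that is far from the property must therefore have many rough edges.

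\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. Abbreviate $\phi=c_\beta$, and note that $\phi\le\kappa c\le\kappa d$. Besides $\delta=n^{-\beta/4}$, we use a walk length $t$, a sample size $q$, a repetition count $k$, and a radius $r$:
\[
 t=\left\lceil\frac{16d^2}{c^2}\log n\right\rceil,\qquad
 q=\left\lceil\frac{\sqrt n}{\delta^3}\right\rceil,\qquad
 k=\lceil3\log n\rceil,\qquad
 r=\left\lceil\frac{2d}{\phi}\log n\right\rceil.
\]
We have $k,r=O_{d,c,\beta}(\log n)$, $q\le2n^{5/4}$, and $(2/3)^k\le n^{-6/5}$. Hence there is $n_0=n_0(d,c,\beta)\ge3$ such that, for $n\ge n_0$,
\begin{equation}\label{eq:large}
 6r\delta<\sqrt\delta\le\tfrac12,\qquad
 qn^{-3/2}\le\tfrac16,\qquad
 dn(2/3)^k\le\tfrac13,\qquad
 8k\delta\le\tfrac16.
\end{equation}
For $n<n_0$, the tester reads the whole table and accepts exactly the graphs in $\Xi_c(n)$. This takes $O_{d,c,\beta}(1)$ queries and is correct because $\Xi_c(n)\subseteq\Xi_\phi(n)$. From now on, $n\ge n_0$.

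For a graph $F$, let $\bd_FS$ be the set of its edges with exactly one endpoint in $S$. A nonempty vertex set $S$ is \emph{$\alpha$-sparse in $F$} if $|\bd_FS|<\alpha|S|$. We write $\indic_S$ for the indicator vector of $S$, $e_v$ for that of $\{v\}$, and $\TV$ for total variation distance.

\subsection{Endpoint distributions}

The lazy walk on $G$ has transition matrix $P=I-L/(2d)$, where $L$ is the Laplacian of $G$. It moves to each neighbor with probability $1/(2d)$, and a step can be simulated with at most one query. The matrix $P$ is symmetric and stochastic, its eigenvalues lie in $[0,1]$, and
\begin{equation}\label{eq:energy}
 \langle f,(I-P)f\rangle=\frac1{2d}\sum_{\{x,y\}\in E}(f(x)-f(y))^2.
\end{equation}
Put $p_v=P^te_v$. Symmetry gives $\langle p_u,p_v\rangle=P^{2t}(u,v)$, and Cauchy--Schwarz gives $\|p_v\|\ge n^{-1/2}$.

We use Cheeger's inequality in the following form~\cite{SJ}. Let $Q$ be a symmetric stochastic matrix on a finite set $C$ with $|C|\ge2$, and let $\Phi>0$. If $\sum_{x\in S,\,y\notin S}Q(x,y)\ge\Phi|S|$ whenever $|S|\le|C|/2$, then the second-largest eigenvalue of $Q$ is at most $1-\Phi^2/2$.

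\begin{lemma}[Mixing]\label{lem:mixing}
If $G\in\Xi_c(n)$, then $\TV(p_u,p_v)\le n^{-3/2}$ for every edge $\{u,v\}$.
\end{lemma}

\begin{proof}
Apply Cheeger's inequality with $\Phi=c/(2d)$ to the restriction of $P$ to the component of the edge. Since $e_u-e_v$ is orthogonal to the constants on this component,
\[
 \|p_u-p_v\|\le\sqrt2\,e^{-tc^2/(8d^2)}\le\sqrt2\,n^{-2}.
\]
Now use $\TV(p_u,p_v)\le\frac12\sqrt n\,\|p_u-p_v\|$.
\end{proof}

\section{The tester}\label{sec:tester}

A \emph{trial} on an edge $\{u,v\}$ draws independent samples $x_1,\dots,x_q$ from $p_u$ and $y_1,\dots,y_q$ from $p_v$, and forms the vector
\[
 X=\frac1q\sum_{i=1}^q(e_{x_i}-e_{y_i}).
\]
It then forms an independent copy $X'$ from fresh samples. The trial is \emph{positive} if $\langle X,X'\rangle>0$. It uses at most $4qt$ queries. The tester is as follows.
\begin{enumerate}
\item Choose $N=\lceil8d/(\phi\eps)\rceil$ independent uniform vertices and read their neighbor lists.
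\item Run $k$ independent trials on each distinct edge found in step~1.
\item Reject if there is an edge on which all $k$ trials are positive. Otherwise accept.
\end{enumerate}

\begin{lemma}[One trial]\label{lem:trial}
Consider a trial on the edge $\{u,v\}$.
\begin{enumerate}[label=(\roman*)]
\item It is positive with probability at most $1/2+q\,\TV(p_u,p_v)$.
\item If the edge is rough, it is positive with probability at least $1-8\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y_1,\dots,y_q$ were drawn from $p_u$, then $X$ and $-X$ would have the same law. As $X'$ is independent of $X$, the trial would be positive with probability at most $1/2$. Drawing these $q$ samples from $p_v$ changes any probability by at most $q\,\TV(p_u,p_v)$. This proves (i).

For (ii), the vector $X$ has mean $z=p_u-p_v$ and covariance matrix
\[
 \Sigma=\frac1q\left(\diag(p_u+p_v)-p_up_u^\top-p_vp_v^\top\right),
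 \qquad 0\preceq\Sigma\preceq\frac1q\diag(p_u+p_v).
\]
Put $\sigma=\|p_u+p_v\|/q$. Eigenvalues are monotone in the semidefinite order, so $\tr(\Sigma^2)\le\sigma^2$. In particular, every eigenvalue of $\Sigma$ is at most $\sigma$. By independence, $\langle X,X'\rangle$ has mean $\|z\|^2$ and second moment $\tr((\Sigma+zz^\top)^2)$. Therefore
\[
 \Var\langle X,X'\rangle=\tr(\Sigma^2)+2z^\top\Sigma z\le\sigma^2+2\sigma\|z\|^2.
\]
Let $a=\max\{\|p_u\|,\|p_v\|\}\ge n^{-1/2}$. Roughness says that $\|z\|>\delta a$, so
\[
 \sigma\le2a/q\le2\delta^3a^2\le2\delta\|z\|^2.
\]
Chebyshev's inequality now gives $\Pr[\langle X,X'\rangle\le0]\le4\delta^2+4\delta\le8\delta$.
\end{proof}

\section{Smooth edges and sparse sets}\label{sec:structure}

We prove the three steps of Section~\ref{sec:overview} in order. They are independent of one another, and $G$ is an arbitrary input throughout.

\subsection{A smooth region has no two disjoint sparse sets}

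\begin{lemma}[Smooth regions]\label{lem:two-sets}
Suppose that any two vertices of $H\subseteq V$ are joined by a path inside $H$ consisting of at most $6r$ smooth edges. Then $H$ does not contain two disjoint sets that are $3\phi$-sparse in $G$.
\end{lemma}

\begin{proof}
Suppose that $S,T\subseteq H$ are two such sets. Choose $w\in H$ maximizing $a=\|p_w\|$, and put $\theta=6r\delta\le1/2$. Summing Eq.~\eqref{eq:smooth} along paths gives
\begin{equation}\label{eq:close}
 \|p_u-p_v\|\le\theta a\qquad(u,v\in H).
\end{equation}
Thus $P^{2t}(w,v)=\langle p_w,p_v\rangle\ge a^2-\theta a^2\ge a^2/2$ for every $v\in H$. These probabilities sum to at most one, so $a^2\le2/|H|$.

Consider $f=\indic_S/|S|-\indic_T/|T|$. It satisfies $\|f\|^2=1/|S|+1/|T|\ge2/|H|\ge a^2$. The vector $P^tf$ is the average of $p_u-p_v$ over $(u,v)\in S\times T$, so Eq.~\eqref{eq:close} gives
\begin{equation}\label{eq:decay}
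 \|P^tf\|\le\theta a\le\theta\|f\|.
\end{equation}
On the other hand, Eq.~\eqref{eq:energy} and the inequality $(x-y)^2\le2x^2+2y^2$ give
\[
 \langle f,(I-P)f\rangle
 \le\frac1d\left(\frac{|\bd_GS|}{|S|^2}+\frac{|\bd_GT|}{|T|^2}\right)
 \le\frac{3\phi}d\|f\|^2.
\]
Expand $f$ in an orthonormal eigenbasis of $P$ and apply Jensen's inequality to $\lambda\mapsto\lambda^t$ on $[0,1]$. Together with Eq.~\eqref{eq:decay}, this yields
\[
 \theta\ge\frac{\langle f,P^tf\rangle}{\|f\|^2}
 \ge\left(\frac{\langle f,Pf\rangle}{\|f\|^2}\right)^{t}
 \ge\left(1-\frac{3\phi}d\right)^{t}
 \ge e^{-6\phi t/d}\ge n^{-102\kappa\beta}\ge n^{-\beta/8}=\sqrt\delta,
\]
where we used $3\phi/d\le1/2$ and $t\le17d^2c^{-2}\log n$. This contradicts Eq.~\eqref{eq:large}.
\end{proof}

\subsection{Poor expansion gives two nearby sparse sets}

\begin{lemma}[Ball growing]\label{lem:balls}
Let $F$ be a subgraph of $G$ with a component $C$ of edge expansion less than $\phi$. Then some ball of radius $3r$ in $F$ contains two disjoint sets that are $\phi$-sparse in $F$.
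\end{lemma}

\begin{proof}
Distances and sparsity refer to $F$. Let $B(v,i)$ be the set of vertices within distance $i$ of $v$. If $B(v,i)$ is not $\phi$-sparse, then $|B(v,i+1)|\ge(1+\phi/d)|B(v,i)|$ by the degree bound. Since $(1+\phi/d)^r>e^{r\phi/(2d)}\ge n$, every vertex is the center of a $\phi$-sparse ball of radius less than $r$.

Fix $x\in C$. If $C\subseteq B(x,3r)$, take the two sides of a cut of $C$ that witnesses expansion less than $\phi$. Both are $\phi$-sparse because they have the same boundary. Otherwise some vertex $y$ is at distance exactly $2r$ from $x$. Take $\phi$-sparse balls of radius less than $r$ around $x$ and $y$. They are disjoint and lie in $B(x,3r)$.
\end{proof}

\subsection{Removing vertices without creating sparse sets}

\begin{lemma}[Trimming]\label{lem:trim}
Every $Z\subseteq V$ is contained in a set $R\subseteq V$ with $|R|\le(1+d/\phi)|Z|$ such that every $\phi$-sparse set in $F=G[V\setminus R]$ is $3\phi$-sparse in $G$.
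\end{lemma}

\begin{proof}
Choose $R\supseteq Z$ minimizing $|\bd_GR|+\phi|R|$. Comparison with $Z$ gives $\phi|R|\le(d+\phi)|Z|$. For $S\subseteq V\setminus R$, replacing $R$ by $R\cup S$ removes $|E(S,R)|$ boundary edges and adds $|\bd_FS|$. Minimality therefore gives $|E(S,R)|\le|\bd_FS|+\phi|S|$. If $S$ is $\phi$-sparse in $F$, then
\[
 |\bd_GS|=|\bd_FS|+|E(S,R)|\le2|\bd_FS|+\phi|S|<3\phi|S|.\qedhere
\]
\end{proof}

\section{Repairing the graph and proving soundness}\label{sec:soundness}

\begin{proposition}[Repair]\label{prop:repair}
Let $Z$ be the set of endpoints of the rough edges of $G$. Then $G$ can be turned into a graph in $\Xi_\phi(n)$ by edge deletions that change at most $4d^2|Z|/\phi$ table entries.
\end{proposition}

\begin{proof}
Take $R$ and $F$ from Lemma~\ref{lem:trim}. Since $Z\subseteq R$, every edge of $F$ is a smooth edge of $G$. Suppose that a component of $F$ has expansion less than $\phi$. By Lemma~\ref{lem:balls}, some ball $H$ of radius $3r$ in $F$ contains two disjoint sets that are $\phi$-sparse in $F$, and hence $3\phi$-sparse in $G$. Shortest paths to the center of $H$ stay in $H$, so any two vertices of $H$ are joined inside $H$ by at most $6r$ smooth edges. This contradicts Lemma~\ref{lem:two-sets}.

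Deleting all edges incident to $R$ leaves $F$ together with isolated vertices, which is thus a graph in $\Xi_\phi(n)$. At most $d|R|$ edges are deleted. With the surviving neighbors listed first in each row, at most $2d|R|\le2d(1+d/\phi)|Z|\le4d^2|Z|/\phi$ entries change.
\end{proof}

\subsection{Completeness, soundness, and query complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G\in\Xi_c(n)$. By Lemmas~\ref{lem:mixing} and~\ref{lem:trial}(i) and Eq.~\eqref{eq:large}, each trial is positive with probability at most $1/2+qn^{-3/2}\le2/3$. At most $dn$ distinct edges are tested, so the tester rejects with probability at most $dn(2/3)^k\le1/3$.

Suppose that $G$ is $\eps$-far from $\Xi_\phi(n)$. Proposition~\ref{prop:repair} gives $4d^2|Z|/\phi\ge\eps nd$, that is, $|Z|/n\ge\phi\eps/(4d)$. The $N$ sampled vertices miss $Z$ with probability at most $e^{-2}<1/6$. If they meet $Z$, the tester runs $k$ trials on a rough edge. By Lemma~\ref{lem:trial}(ii), all of them are positive except with probability at most $8k\delta\le1/6$. Hence the tester rejects with probability at least $2/3$.

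On every execution, the number of queries is at most
\[
 Nd(1+4kqt)=O_{d,c,\beta}\!\left(\frac{n^{1/2+3\beta/4}\log^2n}{\eps}\right)
 =O_{d,c,\beta}\!\left(\frac{n^{1/2+\beta}}{\eps}\right).\qedhere
\]
\end{proof}

\section{Limitations and open questions}\label{sec:open}

We have not optimized $\kappa$ or $n_0$. Rescaling $\beta$ by a constant only changes $\kappa$, so the absence of logarithmic factors in Theorem~\ref{thm:main} is cosmetic. The quantitative gain over~\cite{Mel} is the linear dependence on $1/\eps$, and we do not know whether this dependence can be reduced further.

We do not reprove the lower bounds of~\cite{Mel}. Theorem~1.2 of that paper shows that, for fixed $d$ and $c<(d-2\sqrt{d-1})/2$, the excess of the exponent over $1/2$ must be at least proportional to the rejection threshold, provided that the threshold is small and $\eps$ is a small multiple of it. The best trade-off when $\eps$ is large compared with the threshold is still unknown. The quadratic loss in $c$ enters our proof only through Cheeger's inequality in Lemma~\ref{lem:mixing}, and we do not know whether it can be avoided.

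\end{document}
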